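\documentclass{article}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\def\tg{{\rm tg}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{An asymptotic solution of the thrackle problem\\ on orientable surfaces of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A {\em thrackle} is a graph drawn on a surface so that any two edges have exactly one point in common, which is a shared endpoint or a proper crossing. Write $t_g(n)$ for the largest number of edges in an $n$-vertex thrackle on the orientable surface of genus $g$. Conway conjectured that $t_0(n)\le n$. For $g\ge 1$, the best known constructions have $2n+2g-2$ edges, and the best known upper bound is $2n+4g-2$. We prove that
$$t_g(n)=\min\left\{\binom n2,\ 2n+4g\right\}-O(\sqrt g)$$
for all $n$ and all $g\ge 1$. We also show that, for every graph with $n$ vertices and $m$ edges, the smallest genus on which it can be drawn as a thrackle is $m/4+O(n^2/\log n)$. For complete and complete bipartite graphs the error term is $O(n)$.
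\end{abstract}

\section{Introduction}

In a {\em drawing} of a graph on a surface, the vertices are distinct points, and each edge is a simple arc that joins its two endpoints and avoids all other vertices. A common interior point of two edges is a {\em proper crossing} if one of them passes there to the other side of the second. A drawing is a {\em thrackle} if adjacent edges meet only at their common endpoint, while independent edges meet exactly once, at a proper crossing.

Conway conjectured in the 1960s that a thrackle in the plane with $n$ vertices has at most $n$ edges; see \cite{Woodall}. Lov\'asz, Pach, and Szegedy \cite{LPS} obtained a linear bound, and Cairns and Nikolayevsky \cite{CN1} reduced it to $\frac32(n-1)$. Fulek and Pach \cite{FP} got below $1.428n$ by showing with a computer that certain small graphs are not thrackleable. The same strategy has recently led to $\frac43(n-1)$ \cite{Simon} and to $\frac54(n-1)$ \cite{Filkovic}.

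Cairns and Nikolayevsky also raised the question for $S_g$, the sphere with $g$ handles. Let $t_g(n)$ stand for the maximum number of edges of an $n$-vertex thrackle on $S_g$. They constructed thrackles on $S_g$ with $n+2g$ edges and conjectured that this is the maximum \cite{CN1}. Their parity method gives the upper bound $2n+4g-2$ \cite{CN2}. The conjecture was refuted by Hern\'andez-V\'elez, Kyn\v cl, and Salazar \cite{HKS}, who found thrackles with $2n+2g-2$ edges for every $g\ge 1$. In both constructions a handle pays for two edges, whereas the upper bound allows four. Thus, for $g$ much larger than $n$, the value of $t_g(n)$ was known only up to a factor of two.

In this note we determine $t_g(n)$ asymptotically for every positive genus, whatever the relative size of $n$ and $g$.

\begin{theorem}\label{thm:main}
For all $g\ge 1$ and $n\ge 1$, we have
$$\min\left\{\binom n2,\ 2n+4g-200\sqrt g\right\}\ \le\ t_g(n)\ \le\ \min\left\{\binom n2,\ 2n+4g-2\right\}.$$
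\end{theorem}

The new part is the lower bound. Since $\sqrt g\le (n+g)/(2\sqrt n)$, the ratio of the two bounds tends to $1$ as $n\to\infty$, uniformly in $g$. We stress that the theorem does not cover $g=0$: Conway's conjecture remains open, and we do not improve the planar bound.

For the other results we need one more notion. The {\em thrackle genus} $\tg(G)$ of a graph $G$ is the smallest $g$ such that $G$ can be drawn as a thrackle on $S_g$. Upper and lower estimates for complete and complete bipartite graphs were given in \cite{HKS}. We find the leading terms.

\begin{theorem}\label{thm:complete}
If $G$ is a complete or a complete bipartite graph with $n\ge 2$ vertices and $m$ edges, then
$$\frac m4-\frac{n-1}2\ \le\ \tg(G)\ \le\ \frac m4+13n.$$
In particular, $\tg(K_n)=n^2/8+O(n)$ and $\tg(K_{r,s})=rs/4+O(r+s)$.
\end{theorem}

In fact, the thrackle genus of a dense graph depends asymptotically only on its number of edges. Ordinary genus behaves differently: it is about $m/6$ for complete graphs and about $m/4$ for balanced complete bipartite graphs.

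\begin{theorem}\label{thm:all}
Every graph $G$ with $n\ge 2$ vertices and $m$ edges satisfies
\begin{enumerate}[(i)]
\item $\tg(G)=m/4+O(n^2/\log n)$, with an absolute implied constant, and
\item $\tg(G)\le m/2+12n$.
\end{enumerate}
The coefficient $1/2$ in (ii) cannot be lowered, even if $12$ is replaced by a larger constant.
\end{theorem}

Our starting point is the connection between thrackles and crossing-free embeddings that was discovered in \cite{LPS} and developed in \cite{CN1,CN2}. It turns an embedding of a bipartite graph into a {\em generalized thrackle}, in which any two edges meet an odd number of times. We show that if the cyclic orders of the edges on one side of the bipartition are monotone, then $O(n)$ further handles suffice to get a genuine thrackle. Although there are about $m^2/2$ crossings to create, few handles are needed, because the edges pass through them in large groups. The rotation scheme in Ringel's quadrangular embeddings of complete bipartite graphs \cite{Ringel} is monotone in the required sense.

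Section~\ref{sec:prelim} contains three operations on drawings and the known upper bound. Theorems~\ref{thm:main} and~\ref{thm:complete} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:all} in Section~\ref{sec:all}. We close with some open questions.

\section{Bundles and preliminaries}\label{sec:prelim}

In the constructions below, a {\em surface} is closed and oriented, but it need not be connected. Its {\em genus} is the sum of the genera of its components. A drawing on a surface of genus at most $g$ can be transferred to $S_g$ without changing its crossings: take connected sums and add handles away from the drawing. A picture in the plane is regarded as lying on a sphere, which we call a {\em sheet}. Adding a sheet as a new component does not change the genus, and we may give the sheet either orientation. Auxiliary drawings are allowed to have multiple edges.

A set of edges is a {\em bundle} if some rectangle on the surface meets the drawing in disjoint arcs running between two of its opposite sides, one arc from each edge of the set. A rectangle can be cut into shorter ones. We may therefore always keep a spare rectangle untouched, so that a bundle remains a bundle throughout a construction. The edges incident to a vertex can be pushed together near that vertex, so we may also assume that they form a bundle.

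The {\em cost} of an operation is the amount by which it raises the genus.

\begin{lemma}\label{lemma:operations}
The following operations can be performed on a drawing.
\begin{enumerate}[(i)]
\item {\rm (Splicing.)} Let $z$ and $z'$ be nonadjacent vertices. Suppose that the edges at $z$ are paired with the edges at $z'$ so that the clockwise order at $z$ corresponds to the counterclockwise order at $z'$. At cost at most $1$, we can remove $z$ and $z'$ and join each pair into a single edge, creating no crossing.
\item {\rm (Merging.)} At cost at most $1$, we can identify two nonadjacent vertices, creating no crossing.
\item {\rm (Detours.)} Let $X_1,\ldots,X_k$ be bundles, not necessarily disjoint. Let $\gamma_1,\ldots,\gamma_k$ be simple arcs that avoid the vertices and meet the edges and one another only in finitely many proper crossings. At cost at most $2k$, we can insert into every edge of $X_i$ a piece running parallel to $\gamma_i$, for $i=1,\ldots,k$. The new crossings are exactly those inherited from the arcs $\gamma_i$.
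\end{enumerate}
\end{lemma}

\begin{proof}
(i) Delete small open discs around $z$ and $z'$. Glue the two boundary circles so that the clockwise direction on one matches the counterclockwise direction on the other, and paired edges meet. The new surface is oriented. Its genus has grown by one if $z$ and $z'$ were in the same component, and is unchanged otherwise.

(ii) Attach a tube, respecting the orientation, with one end next to each of the two vertices. Draw a crossing-free arc between the vertices through the tube, and contract it.

(iii) Direct the arcs of $X_i$ in its rectangle all the same way and cut them in the middle. Collect the first halves at a new vertex $z$ and the second halves at a new vertex $z'$. Replace $\gamma_i$ by $|X_i|$ nearby parallel arcs from a new vertex $w$ to a new vertex $w'$. Pair these arcs with the edges of $X_i$ from left to right, as seen in the direction of travel. Now splice $z$ with $w$, and $w'$ with $z'$.
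\end{proof}

The next lemma is essentially due to Cairns and Nikolayevsky \cite{CN2}. We include a proof, as we need it for disconnected graphs and with a girth condition.

\begin{lemma}\label{lemma:upper}
Let $G$ be a thrackle on $S_g$ with $n\ge 1$ vertices and $m$ edges. Then $m\le 2n+4g-2$. If $G$ has no cycle shorter than $\ell$, where $\ell\ge 4$, then
$$\left(1-\frac2\ell\right)m\le n+2g-1.$$
\end{lemma}

\begin{proof}
The first assertion is the displayed inequality with $\ell=4$. The inequality holds for forests, and it is preserved when we add a vertex of degree at most one. Hence we may assume that all degrees are at least two.

Replace the vertices by discs and the edges by bands, following the drawing but ignoring its crossings. This yields an orientable surface with boundary, $R$, immersed in $S_g$. Let $R'$ be obtained from $R$ by giving every band a half-twist. The mod $2$ intersection numbers in $S_g$, $R$, and $R'$ define bilinear forms $\Omega$, $\Omega_R$, and $\Omega_{R'}$ on the cycle space of $G$.

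Let $C$ and $D$ be elements of the cycle space. The number of pairs $(e,f)\in C\times D$ of distinct adjacent edges is $\sum_v\deg_C(v)\deg_D(v)-2|C\cap D|$, which is even. All other pairs of distinct edges cross once. Therefore, modulo $2$,
$$\Omega(C,D)=\Omega_R(C,D)+|C||D|+|C\cap D|.$$
Twisting a band changes the intersection number of $C$ and $D$ precisely when both of them use it. Thus $\Omega_{R'}(C,D)=\Omega(C,D)+|C||D|$, and the rank of $\Omega_{R'}$ is at most $2g+1$. On the other hand, if $R'$ has $c\ge1$ components and $f$ boundary curves, then this rank equals $2c-n+m-f$. It follows that
$$m-f\le n+2g-1.$$

Each boundary curve of $R'$ traces a closed walk in $G$ that never turns back, so the walk contains a cycle. Boundary curves are two-sided and all bands have been twisted, so the length of the walk is even. This length is therefore at least $4$, and at least $\ell$ under the girth assumption. As the lengths add up to $2m$, we get $f\le m/2$ and $f\le 2m/\ell$, respectively.
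\end{proof}

Lemma~\ref{lemma:upper} gives the upper bound in Theorem~\ref{thm:main}, as well as the lower bounds on $\tg(G)$ in Theorems~\ref{thm:complete} and~\ref{thm:all}(i).

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:complete}}\label{sec:main}

Let $G$ be a graph on the vertex set $\{1,\ldots,n\}$. Whenever we write an edge as $ab$, we assume that $a<b$, and we call $a$ its {\em tail} and $b$ its {\em head}. The {\em split graph} $G^*$ is the bipartite graph with a vertex $a^+$ for every tail $a$, a vertex $b^-$ for every head $b$, and an edge $a^+b^-$ for every edge $ab$ of $G$.

A crossing-free drawing of $G^*$ on a surface is a {\em monotone embedding} if, around each vertex $a^+$, the heads of the edges appear in increasing cyclic order, either clockwise or counterclockwise. The direction may depend on $a$. Nothing is required at the vertices $b^-$.

\begin{lemma}\label{lemma:key}
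If $G^*$ has a monotone embedding on a surface of genus $h$, then $G$ can be drawn as a thrackle on $S_{h+12n}$. Moreover, the edges with any given tail form a bundle in this thrackle.
\end{lemma}

\begin{proof}
Color a tail $a$ {\em red} if the heads increase clockwise around $a^+$, and {\em blue} otherwise. Give every edge the color of its tail. We proceed in three steps.

\medskip\noindent{\em Step 1.} For each of the two colors we prepare two sheets, on both of which all edges of that color are drawn.

On the {\em first sheet}, the edge $ab$ is the segment from $(a,1)$ to $(b,0)$. Two edges $ab$ and $a'b'$ with $b\le b'$ cross there if and only if
\begin{equation}\label{eq:nested}
a'<a<b<b'.
\end{equation}

On the {\em second sheet}, the edge $ab$ is the parabolic arc
$$y=\left(x-a-\tfrac14\right)\left(b-\tfrac14-x\right),\qquad a+\tfrac14\le x\le b-\tfrac14.$$
The difference of two such quadratic functions is linear, so two arcs have at most one point in common. Two edges $ab$ and $a'b'$ with $b\le b'$ cross there if and only if
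\begin{equation}\label{eq:alternating}
a<a'<b<b'.
\end{equation}

Around the points $(a+\frac14,0)$ of the second sheet, the heads appear in increasing order, in the same direction for every $a$. This is also true at the vertices $a^+$ of the given color in the embedding. We can therefore orient the second sheet so that every point $(a+\frac14,0)$ can be spliced with $a^+$, each edge being paired with its own copy.

Likewise, the tails appear in increasing order around the points $(b-\frac14,0)$ of the second sheet, in the same direction for every $b$. This is also true around the points $(b,0)$ of the first sheet. So we can now orient the first sheet in such a way that $(b,0)$ can be spliced with $(b-\frac14,0)$ for every $b$.

Perform all these splicings for both colors, at cost at most $3n$. The edge $ab$ now starts at $(a,1)$, traverses the two sheets of its color, and follows the embedding to $b^-$. The edges with a given tail form a bundle. So do the edges with a given head, and the edges with a given head and a given color.

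\medskip\noindent{\em Step 2.} For every $b$, send the bundle of red edges with head $b$ on a detour along the vertical segment from $(b,0)$ to $(b,n^2)$ in the blue second sheet. Do the same with the colors exchanged. The cost is at most $4n$. The vertical segment at $b$ crosses the arc of $a'b'$ if and only if
\begin{equation}\label{eq:overlap}
a'<b<b'.
\end{equation}
Thus, two edges $ab$ and $a'b'$ with $b\le b'$ acquire a crossing in this step exactly when they have different colors and satisfy (\ref{eq:overlap}).

\medskip\noindent{\em Step 3.} Take one more sheet. For every $b$, send the edges with head $b$ along the horizontal segment from $(b+\frac12,b)$ to $(n+1,b)$. For every $a$, send the edges with tail $a$ along the vertical segment from $(a,0)$ to $(a,n+1)$. The cost is at most $4n$. The two detours of the same edge are disjoint. Two edges $ab$ and $a'b'$ with $b\le b'$ acquire a crossing if and only if
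\begin{equation}\label{eq:separated}
b<a'.
\end{equation}
Finally, for each vertex $v$ that is both a tail and a head, merge the point $(v,1)$ with $v^-$. This costs at most $n$.

\medskip

We have drawn $G$ on a surface of genus at most $h+12n$. Consider two edges $ab$ and $a'b'$ with $b\le b'$. Each of (\ref{eq:nested}), (\ref{eq:alternating}), and (\ref{eq:separated}) implies that they are independent. So does (\ref{eq:overlap}) when their colors differ, since then $a\ne a'$. Hence adjacent edges do not cross.

Suppose that the two edges are independent. If $b<a'$, they cross in Step~3 and nowhere else. Otherwise (\ref{eq:overlap}) holds. If their colors differ, they cross only in Step~2. If their colors agree, they can cross only in Step~1, and exactly one of (\ref{eq:nested}) and (\ref{eq:alternating}) is satisfied. In all cases there is exactly one crossing, so the drawing is a thrackle.
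\end{proof}

Recall that any choice of cyclic orders of the edges at the vertices of a connected graph is realized by a cellular embedding on an oriented surface \cite{MT}. Its faces are traced by the following rule: on arriving at a vertex, leave along the next edge in the clockwise order.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If $G=K_{r,s}$, let $\{1,\ldots,r\}$ be one of its classes. In both cases $G^*$ is connected. We use the alternating scheme of Ringel \cite{Ringel}. List the heads clockwise around $a^+$ in increasing order if $a$ is even, and in decreasing order if $a$ is odd. List the tails around $b^-$ in the same way, according to the parity of $b$. The resulting embedding is monotone.

Call an edge $a^+b^-$ {\em regular} if $(a+i)^+(b+j)^-$ is an edge of $G^*$ for all $i,j\in\{-1,0,1\}$. For such an edge, put $a'=a+(-1)^b$ and $b'=b-(-1)^a$. Tracing the face that starts from $a^+$ toward $b^-$, we obtain
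$$a^+,\ b^-,\ a'^+,\ b'^-,\ a^+,\ b^-,\ \ldots,$$
so this face is a quadrilateral. A quadrilateral contains only two steps from a tail to a head. Thus, if $x$ edges are irregular, the number of faces is $f\ge(m-x)/2$.

Let $v$ be the number of vertices of $G^*$. For $K_n$, an irregular edge has $a=1$, $b=n$, or $b-a\le2$, so that $x\le 4n$, while $v=2n-2$. For $K_{r,s}$, an irregular edge has $a\in\{1,r\}$ or $b\in\{r+1,n\}$, so that $x\le 2n$, while $v=n$. In both cases $x\le 2v+4$. By Euler's formula, the genus of the embedding is
$$h=\frac{2-v+m-f}{2}\le\frac m4+2.$$
Lemma~\ref{lemma:key} now gives $\tg(G)\le m/4+12n+2\le m/4+13n$.
\end{proof}

Theorem~\ref{thm:complete} accounts for the term $4g$ in Theorem~\ref{thm:main}. For the term $2n$ we need large thrackles of bounded genus. The discovery that the coefficient $2$ can be reached in positive genus belongs to Hern\'andez-V\'elez, Kyn\v cl, and Salazar \cite{HKS}. We give a self-contained construction whose edges fall into a bounded number of bundles, so that it can be combined cheaply with another thrackle.

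\begin{lemma}\label{lemma:torus}
For every $n\ge4$, there is a thrackle on the torus with $n$ vertices and $2n-5$ edges, whose edge set can be partitioned into at most four bundles.
\end{lemma}

\begin{proof}
Let $N=n-2$. Take a path $v_1v_2\ldots v_N$ and two further vertices $p$ and $q$. Join $v_i$ to $p$ if $i$ is odd, and to $q$ if $i$ is even. Divide the $2N-1=2n-5$ edges into four classes:
$$E_1=\{v_iv_{i+1}: i\mbox{ odd}\},\quad E_2=\{pv_i: i\mbox{ odd}\},\quad E_3=\{qv_i: i\mbox{ even}\},\quad E_4=\{v_iv_{i+1}: i\mbox{ even}\}.$$
For an edge $e$ of the path, let $u(e)$ be the odd and $l(e)$ the even index of its endpoints. For $e=pv_i$ or $e=qv_i$, let $u(e)=l(e)=i$.

Let $L_1,L_2,L_3,L_4$ be horizontal lines, listed from top to bottom. Mark points $1,\ldots,N$ on $L_1$ from left to right, and on $L_4$ from right to left. Place $v_i$ at the point $i$ of $L_1$ if $i$ is odd, and at the point $i$ of $L_4$ if $i$ is even. Between $L_2$ and $L_3$, take four adjacent rectangles $Q_1,\ldots,Q_4$, from left to right. For each edge of $E_j$, mark a point on the top side and a point on the bottom side of $Q_j$. Do this so that the indices increase from left to right along the top side, and from right to left along the bottom side.

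The {\em upper segment} of $e$ joins its point on $L_2$ to the point $u(e)$ of $L_1$. Its {\em lower segment} joins its point on $L_3$ to the point $l(e)$ of $L_4$. Segments belonging to the same class do not cross. If $e\in E_j$ and $f\in E_k$ with $j<k$, then their upper segments cross if and only if $u(e)>u(f)$, and their lower segments cross if and only if $l(e)<l(f)$.

If such edges $e$ and $f$ are independent, then $\{u(e),l(e)\}$ and $\{u(f),l(f)\}$ are disjoint intervals of integers, so exactly one of these two inequalities holds. Suppose instead that they share the vertex $v_i$. If $i$ is odd, then $u(e)=u(f)$, and the edges at $v_i$ in $E_1,E_2,E_4$ have $l$-values $i+1,i,i-1$, respectively. If $i$ is even, then $l(e)=l(f)$, and the edges at $v_i$ in $E_1,E_3,E_4$ have $u$-values $i-1,i,i+1$. In both cases neither inequality holds.

Inside $Q_1$ and $Q_4$, connect the two points of each edge by a segment. This completes the edges of the path, and any two edges of $E_1$, or of $E_4$, cross once. Place $p$ in the lower half of $Q_2$ and join it to the marked points on the bottom side. Place $q$ in the upper half of $Q_3$ and join it to the marked points on the top side.

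It remains to connect the two parts of each edge of $E_2\cup E_3$ without crossings. Let $z$ be the midpoint of the common side of $Q_2$ and $Q_3$. Join it to the marked points on the top side of $Q_2$ and on the bottom side of $Q_3$. Let $z'$ be the point at infinity. Join it to the even points of $L_1$ by upward rays, and to the odd points of $L_4$ by downward rays.

Clockwise around $z$ we see the edges of $E_2$ in increasing order, followed by the edges of $E_3$ in increasing order. We see the same cyclic order clockwise along a large circle, that is, counterclockwise around $z'$. Splicing $z$ with $z'$ yields a thrackle on the torus. Each class $E_j$ is a bundle just above $L_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound is left. For $n\le3$, the graph $K_n$ is a thrackle in the plane, so let $n\ge4$. If $g<512$, then $200\sqrt g-4g\ge5$, and Lemma~\ref{lemma:torus} suffices.Suppose that $g\ge512$, and put $d=\lfloor\sqrt{8g}\rfloor-60\ge4$. The proof of Theorem~\ref{thm:complete} provides a thrackle of $K_d$ on a surface of genus at most $d^2/8+13d\le g$. Its edges are partitioned into at most $d$ bundles, according to their tails. If $n\le d$, it follows that $t_g(n)=\binom n2$.

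For $n>d$, we claim that
\begin{equation}\label{eq:union}
t_g(n)\ge\binom d2+2(n-d)-6.
\end{equation}
If $n\le d+3$, just add isolated vertices to $K_d$. Otherwise, add the thrackle of Lemma~\ref{lemma:torus} with $n-d$ vertices, on a separate torus. On a new sheet, draw a grid of $d$ horizontal and four vertical segments. Send the bundles of $K_d$ along the horizontal segments, and the bundles of the other thrackle along the vertical ones. Now each edge of one graph crosses each edge of the other exactly once. The union is therefore a thrackle, on a surface of genus at most
$$\frac{d^2}8+13d+1+2(d+4)\le\frac{(d+60)^2}8\le g.$$
This proves (\ref{eq:union}). Since $d\ge\sqrt{8g}-61\ge3$, the right-hand side of (\ref{eq:union}) is
$$2n+\frac{d^2-5d-12}2\ \ge\ 2n+\frac{8g-127\sqrt{8g}}2\ \ge\ 2n+4g-200\sqrt g,$$
as required.
\end{proof}

\section{Arbitrary graphs}\label{sec:all}

We start with the easier half of Theorem~\ref{thm:all}.

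\begin{proof}[Proof of Theorem~\ref{thm:all}(ii)]
Choose the increasing clockwise order at every vertex of $G^*$. By Euler's formula, applied to each component, this defines a monotone embedding of genus at most $m/2$. Lemma~\ref{lemma:key} gives $\tg(G)\le m/2+12n$.

For every $\ell$, there are graphs of girth at least $\ell$ for which $m/n$ is arbitrarily large \cite{Erdos}. By Lemma~\ref{lemma:upper}, they satisfy $\tg(G)\ge(\frac12-\frac1\ell)m-\frac n2$. Hence the coefficient $1/2$ is best possible.
\end{proof}

For part (i), we cut $G$ into complete bipartite graphs by a grouping method that goes back to Lupanov \cite{Lupanov}. Each of them is drawn by Theorem~\ref{thm:complete}. The main task is to create the crossings between different pieces at low cost.

\begin{proof}[Proof of Theorem~\ref{thm:all}(i)]
We may assume that $n$ is large. Let $k=\lfloor\frac13\log_2n\rfloor$, and divide $\{1,\ldots,n\}$ into consecutive intervals $V_1,\ldots,V_q$ of size at most $k$, where $q=\lceil n/k\rceil$. An edge is {\em short} if both of its endpoints are in the same interval, and {\em long} otherwise.

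For a vertex $b$ lying after $V_i$, the {\em fan} $F(i,b)$ is the set of edges between $V_i$ and $b$. We disregard empty fans. The {\em type} of a fan is its set of tails, $S\subseteq V_i$. All fans of a given type $S$ together form a complete bipartite graph, which we call the {\em piece} $P_S$.

Draw each piece as a thrackle on its own surface, using its own copies of the vertices. For every $i$, draw the short edges inside $V_i$ as disjoint parallel segments on a sheet, again with their own copies of the endpoints. Denote this bundle by $F(i)$. The total number of vertex copies is at most
$$qn+qk2^k+qk^2=O(n^2/k).$$
By Theorem~\ref{thm:complete}, the genus so far is at most $m/4+O(n^2/k)$.

Every fan is a bundle. So is the set $A(a,S)$ of edges of $P_S$ with tail $a$. For each $b$, merge the copies of $b$ that serve as heads of long edges. Then the set $B(b)$ of all long edges with head $b$ is also a bundle. Next, merge all remaining copies of each vertex. All these mergings cost $O(n^2/k)$, and they produce a drawing of $G$. We still have to make each pair of independent edges cross once, unless they lie in the same piece.

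Call two edges {\em close} if some $V_i$ contains the tail of one of them and an endpoint of the other. This $V_i$ is unique, as it contains the larger of the two tails. We treat two kinds of pairs.

\medskip

(A) {\em Close pairs.} Fix $i$. The edges with an endpoint in $V_i$ are partitioned into the following bundles: the sets $A(a,S)$ with $a\in S\subseteq V_i$, the sets $B(b)$ with $b\in V_i$, and the individual short edges inside $V_i$. There are $O(k2^k)$ of them.

Let $X$ and $Y$ be two of these bundles, not both of the form $B(b)$ and not contained in the same piece. An edge of $X$ and an edge of $Y$ cannot share a vertex outside $V_i$. For $X=A(a,S)$ and $Y=A(a',S')$ with $S\ne S'$, this holds because a fan has only one type. In the remaining cases, either one edge is short, or one comes from an earlier interval and the other goes to a later one.

Consequently, either all pairs in $X\times Y$ are adjacent, or all are independent. In the latter case, send $X$ and $Y$ along two crossing segments on a new sheet. Doing this for all $i$, $X$, and $Y$ creates precisely the missing crossings between close pairs. The cost is
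$$O(qk^24^k)=O(n^{5/3}\log n).$$

\medskip

(B) {\em All other pairs.} Call the fans and the nonempty sets $F(i)$ {\em blocks}. There are at most $q(n+1)$ blocks, and they partition the edge set. For a block $X$, let $V_{i(X)}$ be the interval containing its tails and $V_{j(X)}$ the interval containing its heads.

Any two edges in the same block are close. Let $X$ and $Y$ be distinct blocks with $i(X)\le i(Y)$. The pairs in $X\times Y$ are all close if $i(Y)\in\{i(X),j(X)\}$, and none of them is close otherwise. If they are not close, then they are all independent, except when $X$ and $Y$ are fans with the same head. In that exceptional case they are all adjacent. Our task is thus to make $X$ cross $Y$ once precisely when
\begin{equation}\label{eq:task}
i(Y)\notin\{i(X),j(X)\}\quad\mbox{and}\quad X,Y\mbox{ are not fans with the same head.}
\end{equation}

Assign a real interval to each block by
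$$I(F(i,b))=\left[\max V_i+\tfrac13,\ b\right],\qquad I(F(i))=\left[\min V_i-\tfrac13,\ \max V_i+\tfrac12\right].$$
Consider the following three mutually exclusive relations:
\begin{enumerate}[(a)]
\item $j(X)<i(Y)$;
\item one of $I(X)$ and $I(Y)$ lies in the interior of the other;
\item $X$ and $Y$ are fans, and the four endpoints of $I(X)$ and $I(Y)$ are distinct and alternate.
\end{enumerate}

We claim that (\ref{eq:task}) holds if and only if one of these relations does. If $j(X)<i(Y)$, then both (\ref{eq:task}) and (a) hold.

If $i(X)<i(Y)<j(X)$, then $X$ is a fan, and $I(Y)$ begins in the interior of $I(X)$. We get (b) if $Y=F(i(Y))$ or if $Y$ is a fan with a smaller head than $X$. We get (c) if $Y$ is a fan with a larger head, and none of the relations if the heads are equal.

Finally, let $i(Y)\in\{i(X),j(X)\}$, so that (a) fails. If both blocks are fans, their intervals have the same left endpoint or are disjoint. Otherwise, one block is $F(i(Y))$, and its interval contains exactly one endpoint of the other interval. Neither (b) nor (c) holds, and the claim follows.

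We realize the three relations on three new sheets. For (a), give each block $X$ a horizontal and a vertical segment. The horizontal one lies over $[j(X)+\frac12,q+1]$, at a height in $(0,1)$. The vertical one covers the heights $[0,1]$, at an abscissa within $\frac14$ of $i(X)$. Choose all heights and all abscissae distinct. The horizontal segment of one block $X$ crosses the vertical segment of a block $Y$ if and only if $j(X)<i(Y)$. In particular, the two segments of the same block are disjoint.

For (b), represent a block with interval $[\alpha,\beta]$ by the segment from $(\alpha,1)$ to $(\beta,0)$. For (c), represent a fan with interval $[\alpha,\beta]$ by the arc $y=(x-\alpha)(\beta-x)$, $\alpha\le x\le\beta$. On these two sheets, shorten all arcs slightly to remove common endpoints. Two arcs then cross, exactly once, if and only if their blocks satisfy (b) or (c), respectively.

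Send every block on a detour along each of its at most four arcs. This costs at most $8q(n+1)=O(n^2/k)$, and it creates exactly the crossings prescribed by (\ref{eq:task}).

\medskip

After (A) and (B), the drawing is a thrackle. Its genus is at most $m/4+O(n^2/\log n)$.
\end{proof}

\section{Concluding remarks}

The bound $2n+4g-2$ depends only on the parity of the number of times two edges meet, so it is valid for generalized thrackles \cite{CN2}. In the plane, generalized thrackles can have $2n-2$ edges \cite{CN1}, far more than thrackles can. By Theorem~\ref{thm:main}, the sphere is the only closed orientable surface on which the two maxima differ asymptotically.

The following questions remain.

\smallskip

\noindent(1) Is the term $\sqrt g$ in Theorem~\ref{thm:main} necessary? Our construction spends a constant number of extra handles on each vertex of the complete graph, so a new idea would be needed to reach $2n+4g-O(1)$.

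\smallskip

\noindent(2) How many edges force $\tg(G)=(\frac14+o(1))m$? By Theorem~\ref{thm:all}, it is enough that $m\log n/n^2\to\infty$. On the other hand, the incidence graphs of finite projective planes have girth $6$ and $\Theta(n^{3/2})$ edges, and for them Lemma~\ref{lemma:upper} gives $\tg(G)\ge m/3-n/2$.

\smallskip

\noindent(3) What happens on nonorientable surfaces? A sphere with $\gamma\ge3$ cross-caps can be obtained by adding one or two cross-caps to $S_g$, where $g=\lfloor(\gamma-1)/2\rfloor$. By Theorem~\ref{thm:main}, it carries thrackles with $\min\{\binom n2,\,2n+2\gamma\}-O(\sqrt\gamma)$ edges. We do not know whether this is asymptotically tight, because the boundary walks in the proof of Lemma~\ref{lemma:upper} need no longer have even length.

\begin{thebibliography}{99}

\bibitem{CN1} G. Cairns and Y. Nikolayevsky, Bounds for generalized thrackles, {\em Discrete Comput. Geom.} {\bf 23} (2000), 191--206.

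\bibitem{CN2} G. Cairns and Y. Nikolayevsky, Generalized thrackle drawings of non-bipartite graphs, {\em Discrete Comput. Geom.} {\bf 41} (2009), 119--134.

\bibitem{Erdos} P. Erd\H os, Graph theory and probability, {\em Canad. J. Math.} {\bf 11} (1959), 34--38.

\bibitem{Filkovic} I. Filkovi\'c, Conway's thrackle conjecture: an upper bound of $5n/4$, arXiv:2612.01414 (2026).

\bibitem{FP} R. Fulek and J. Pach, A computational approach to Conway's thrackle conjecture, {\em Comput. Geom.} {\bf 44} (2011), 345--355.

\bibitem{HKS} C. Hern\'andez-V\'elez, J. Kyn\v cl, and G. Salazar, Thrackles on nonplanar surfaces, arXiv:2506.11808 (2025).

\bibitem{LPS} L. Lov\'asz, J. Pach, and M. Szegedy, On Conway's thrackle conjecture, {\em Discrete Comput. Geom.} {\bf 18} (1997), 369--376.

\bibitem{Lupanov} O. B. Lupanov, On rectifier and switching-and-rectifier schemes (in Russian), {\em Dokl. Akad. Nauk SSSR} {\bf 111} (1956), 1171--1174.

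\bibitem{MT} B. Mohar and C. Thomassen, {\em Graphs on Surfaces}, Johns Hopkins University Press, Baltimore, 2001.

\bibitem{Ringel} G. Ringel, Das Geschlecht des vollst\"andigen paaren Graphen, {\em Abh. Math. Sem. Univ. Hamburg} {\bf 28} (1965), 139--150.

\bibitem{Simon} D. G. Simon, Conway's thrackle conjecture: a new upper bound of $\frac43n$, arXiv:2610.31589 (2026).

\bibitem{Woodall} D. R. Woodall, Thrackles and deadlock, in: {\em Combinatorial Mathematics and its Applications}, Academic Press, London, 1971, 335--347.

\end{thebibliography}

\end{document}
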